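\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Kl}{K^{(\ell)}}
\newcommand{\Ml}{\mathfrak{M}^{(\ell)}}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\inv}{^{-1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\Loc}{\mathsf{Loc}}
\newcommand{\dmod}{\text{\sf -mod}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\RHom}{RHom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
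\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Darboux coordinates at a root of unity]{Darboux coordinates for quantized multiplicative hypertoric varieties at a root of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ganev's theorem that the quantization of a smooth multiplicative hypertoric variety at a root of unity is an Azumaya algebra. An explicit change of variables writes the algebra of $q$-difference operators, Zariski locally and equivariantly, as a tensor product of symbol algebras. Hamiltonian reduction then deletes some of the factors. The \'etale splitting is read off from the same coordinates. We also compute the global sections and recover the localization theorem.
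\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper, we show that the quantization of a smooth multiplicative hypertoric variety at a root of unity has Darboux coordinates in the Zariski topology. This gives an elementary proof of the main theorem of Ganev \cite{Ga}, which says that the quantization is an Azumaya algebra.

The setting is as follows. Let $q$ be a root of unity of odd order $\ell>1$, and let $K$ be a subtorus of rank $d$ in $(\C^\times)^n$. The algebra $\D_q(\C^n)$ of $q$-difference operators is finite over a central copy of $\cO(T^*\C^n)$, on which $K$ acts through its quotient $\Kl$ by the $\ell$-torsion. A fiber $X$ of the torus-valued moment map has a GIT quotient $\Xss\to\Ml$, the Frobenius-twisted multiplicative hypertoric variety. Quantum Hamiltonian reduction of $\D_q(\C^n)$ yields a sheaf of algebras $\D$ on $\Ml$. The data is called \emph{smooth} when $\Kl$ acts freely on $\Xss$.

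\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
For smooth data, $\D$ is Zariski locally a tensor product of $n-d$ symbol algebras of degree $\ell$. In particular, $\D$ is an Azumaya algebra over $\Ml$.
\end{theorem}

The last assertion is \cite[Theorems 1.2 and 4.8]{Ga}. To explain our proof, consider one pair of generators $x,\partial$, with Euler operator $\alpha=1+x\partial$. Where $x$ and $\alpha$ are invertible, they are $q^2$-commuting generators with central $\ell$-th powers, and the Azumaya property is evident. The difficulty lies at $x^\ell=\partial^\ell=0$, where both $x$ and $\partial$ are nilpotent. We remove it by replacing $x$ with
\[
u=x+c\,\partial^{\ell-1},\qquad c\text{ central}.
\]
This element commutes with $\alpha$ just as $x$ does, its $\ell$-th power is central, and for a general value of $c$ it is invertible at any given point. Freeness of the action lets us choose $c$ so that $u$ has the same weight as $x$. After a monomial change of variables, the quantum moment map consists of $d$ of the coordinates, and the reduction discards these and their $d$ partners.

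The same coordinates exhibit the \'etale splitting of \cite[Theorem 4.15]{Ga}; see Corollary \ref{cor:split}. For completeness, we end with the consequences for the algebra $\U_\eta$, the central reduction of the hypertoric quantum group. They play no part in the proof of Theorem \ref{thm:intro}.

\begin{theorem}[Proposition \ref{prop:sections} and Theorem \ref{thm:loc}]
For any data, $R\Gamma(\Ml,\D)=\U_\eta$. If the data is smooth and the localization functor has finite homological dimension, then $R\Gamma$ is an equivalence $\mathsf D^b(\D\dmod)\to\mathsf D^b(\U_\eta\dmod)$.
\end{theorem}

Earlier proofs of the Azumaya property have two stages: the algebra before reduction is shown to be Azumaya, and then this property is shown to survive reduction. Ganev computes the center, constructs matrix units in each fiber, untwists a braided tensor product of matrix algebras, and carries out the reduction fiber by fiber. Cooney \cite{Co} obtained the theorem independently, by adapting the method of Bezrukavnikov, Finkelberg and Ginzburg \cite{BFG}. For multiplicative quiver varieties and character varieties, Ganev, Jordan and Safronov \cite{GJS} use Poisson orders for the first stage, and for the second a general reduction theorem in the line of \cite{BFG,VV}. Here one change of variables replaces both stages. We do not need to know the center or the simple modules, and we use no Poisson geometry and no descent of equivariant sheaves. The proof of Theorem \ref{thm:intro} quotes no result of these papers.

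Several of our ingredients have precedents. Quantized Weyl algebras have been described by symbol algebras over the fraction field of the center by Bavula \cite{Ba} in rank one, and by Ait Mohamed \cite[Theorem B(4)]{Ai} in every rank. Cooney, Ganev and Jordan \cite[Section 2]{CGJ} remark that the Azumaya property before reduction can be approached through a quantum torus. Removing the cross relations by multiplying with Euler operators is also known; see \cite[Section 2]{CGJ}, \cite[Theorem B(2)]{Ai}, and the general unbraiding of \cite{FSW}. What we add is the element $u$, which makes the description by symbols valid near the origin and compatible with the torus action. We know of no earlier use of it. Our formula for $u^\ell$ is an analogue of Jacobson's formula for $p$-th powers in the Weyl algebra in characteristic $p$.

Section \ref{sec:prelim} recalls symbol algebras and multiplicative hypertoric varieties. Section \ref{sec:diff} constructs the coordinates. The Azumaya property is proved in Section \ref{subsec:azumaya}, the splitting in Section \ref{subsec:split}, and the localization theorem in Section \ref{subsec:loc}.

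\section{Preliminaries}\label{sec:prelim}

Fix an odd integer $\ell>1$ and a primitive $\ell$-th root of unity $q\in\C$. Then $\zeta=q^2$ is also a primitive $\ell$-th root of unity. We use multi-index notation, and set $[\ell]=\{0,\dots,\ell-1\}$.

\subsection{Azumaya algebras and symbols}

Let $C$ be a commutative $\C$-algebra. A $C$-algebra $B$ is \emph{Azumaya} if it is locally free of finite rank and the natural map $B\otimes_CB^{\mathrm{op}}\to\End_C(B)$ is bijective. Matrix algebras are Azumaya, and the condition may be checked after a faithfully flat extension of $C$.

\begin{definition}
A \emph{Darboux system} for $B$ over $C$ is a list of elements $v_1,\beta_1,\dots,v_m,\beta_m$ of $B$ such that
\begin{equation}\label{eq:darboux}
v_iv_j=v_jv_i,\qquad \beta_i\beta_j=\beta_j\beta_i,\qquad \beta_iv_j=\zeta^{\delta_{ij}}v_j\beta_i,\qquad v_j^\ell,\ \beta_j^\ell\in C^\times,
\end{equation}
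and the monomials $v^{\br}\beta^{\bs}$, for $\br,\bs\in[\ell]^m$, form a $C$-basis of $B$.
\end{definition}

In classical language, $B$ is the tensor product of the symbol algebras $(v_j^\ell,\beta_j^\ell)_\zeta$. The next lemma is standard, and we include its proof.

\begin{lemma}\label{lem:symbol}
Suppose $B$ has a Darboux system, and regard $B$ as a right module over its subalgebra $S=C[\beta_1,\dots,\beta_m]$. Then
\[
B\otimes_CS\longrightarrow\End_S(B),\qquad b\otimes s\longmapsto(b'\mapsto bb's)
\]
is an isomorphism, and $B$ is Azumaya over $C$.
\end{lemma}

\begin{proof}
We have $B=\bigoplus_{\br\in[\ell]^m}v^{\br}S$. The element $\beta_j\otimes\beta_j\inv$ acts on $v^{\br}S$ by the scalar $\zeta^{r_j}$, so the image contains the projection onto each summand. The units $v^{\br}\otimes1$ permute the summands transitively, so the map is surjective. Both sides are free of rank $\ell^{2m}$ over $S$, so it is bijective. Thus $B$ becomes a matrix algebra over $S$, which is free of rank $\ell^m$ over $C$.
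\end{proof}

\subsection{Tori}

Fix an embedding of $K=(\C^\times)^d$ in $(\C^\times)^n$, given by $k\mapsto(\prod_jk_j^{m_{ij}})_i$. We view actions of $K$ as gradings by weights in $\Z^d$, and write $\deg(i)=(m_{i1},\dots,m_{id})$. Restriction of characters is the surjection $M^\dagger:\Z^n\to\Z^d$ sending $e_i$ to $\deg(i)$. Choose a basis $\ba_1,\dots,\ba_n$ of $\Z^n$ such that
\begin{equation}\label{eq:basis}
M^\dagger\ba_j=e_j\quad(j\le d),\qquad M^\dagger\ba_j=0\quad(j>d),
\end{equation}
and let $\bb_1,\dots,\bb_n$ be the dual basis for the dot product. For $j\le d$, pairing with $\bb_j$ is the $j$-th coordinate of $M^\dagger$, so $\bb_j=(m_{1j},\dots,m_{nj})$.

Let $\Kl$ be the quotient of $K$ by its $\ell$-torsion. Its character lattice is $\ell\Z^d$.

\subsection{Multiplicative hypertoric varieties}

Let $Z=\C[p_1,w_1,\dots,p_n,w_n]$, where $p_i$ and $w_i$ have weights $\ell\deg(i)$ and $-\ell\deg(i)$. Let $Z^\circ$ be obtained by inverting all the $1+p_iw_i$. Given $\cK=(K,\eta,\chi)$, with $\eta\in K$ and $\chi$ a character of $K$, define $X\subseteq\Spec Z^\circ$ by the moment map equations
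\begin{equation}\label{eq:X}
\prod_{i=1}^n(1+p_iw_i)^{m_{ij}}=\eta_j^\ell\qquad(1\le j\le d).
\end{equation}
The \emph{Frobenius-twisted multiplicative hypertoric variety} is the GIT quotient $\pi:\Xss\to\Ml$ of $X$ by $\Kl$, for the character $\chi^\ell$. The map $\pi$ is affine and surjective. If $U\subseteq\Ml$ is an affine open set and $\pi\inv(U)=\Spec R$, then $\cO(U)=R^K$, and all weights of $R$ lie in $\ell\Z^d$.

\begin{definition}\label{def:smooth}
A closed point of $\Xss$ is \emph{free} if its stabilizer in $\Kl$ is trivial and its orbit is closed in $\Xss$. The data $\cK$ is \emph{smooth} if $\Kl$ acts freely on $\Xss$.
\end{definition}

For smooth data all orbits in $\Xss$ have the same dimension, so they are closed and every point is free. This notion of smoothness is the hypothesis under which the theorem is proved in \cite{Ga}; see \cite[Remark 4.13(2)]{Ga} and Example \ref{ex:hyp} below.

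\section{Coordinates on the algebra of difference operators}\label{sec:diff}

\subsection{The algebra $\D_q(\C^n)$}

For $i<j$, fix an $\ell$-th root of unity $q_{ij}$. In \cite{Ga} these are the powers of $q$ given by a bilinear form on $\Z^d$, but their values will not matter.

\begin{definition}
The algebra $D=\D_q(\C^n)$ has generators $x_i$ and $\partial_i$, of weights $\deg(i)$ and $-\deg(i)$, for $1\le i\le n$. The relations are $\partial_ix_i=\zeta x_i\partial_i+\zeta-1$ and, for $i<j$,
\[
x_jx_i=q_{ij}x_ix_j,\qquad\partial_j\partial_i=q_{ij}\partial_i\partial_j,\qquad\partial_jx_i=q_{ij}\inv x_i\partial_j,\qquad x_j\partial_i=q_{ij}\inv\partial_ix_j.
\]
The \emph{Euler operators} are $\alpha_i=1+x_i\partial_i$.
\end{definition}

This is an iterated Ore extension of $\C$, so the ordered monomials $x^{\br}\partial^{\bs}$ form a basis. The operator $\alpha_i$ commutes with $x_j$ and $\partial_j$ for $j\ne i$. From $x_i\partial_i=\alpha_i-1$ and $\partial_ix_i=\zeta\alpha_i-1$ we get
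\[
\alpha_ix_i=\zeta x_i\alpha_i,\qquad\alpha_i\partial_i=\zeta\inv\partial_i\alpha_i.
\]
Hence $\partial_ix_i^\ell=(\zeta\alpha_i-1)x_i^{\ell-1}=x_i^{\ell-1}(\alpha_i-1)=x_i^\ell\partial_i$, and likewise $x_i\partial_i^\ell=\partial_i^\ell x_i$. So $x_i^\ell$ and $\partial_i^\ell$ are central. We identify them with $p_i$ and $w_i$. The monomial basis shows that $D$ is then a free $Z$-module of rank $\ell^{2n}$.

\subsection{A substitute for $x_i$}

The following lemma is the main computation of the paper.

\begin{lemma}\label{lem:power}
We have $\alpha_i^\ell=1+p_iw_i$. Moreover, for a central variable $t$,
\[
(x_i+t\,\partial_i^{\ell-1})^\ell=N_i(t),\qquad\text{where}\quad N_i(t)=p_i+t\sum_{k=0}^{\ell-1}(1-tw_i)^k\in Z[t].
\]
\end{lemma}

\begin{proof}
Drop the index $i$, and put $u=x+t\partial^{\ell-1}$ and $s=1-tw$. Then $s$ is central, and
\begin{equation}\label{eq:u}
\alpha u=\zeta u\alpha,\qquad u\partial=\alpha-s.
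\end{equation}
Therefore $u^{k+1}\partial^{k+1}=u^k(\alpha-s)\partial^k=(\zeta^{-k}\alpha-s)\,u^k\partial^k$. Since $\ell$ is odd, this gives
\[
u^\ell w=\prod_{k=0}^{\ell-1}(\zeta^{-k}\alpha-s)=\alpha^\ell-s^\ell.
\]
At $t=0$ we obtain $pw=\alpha^\ell-1$. Subtracting,
\[
(u^\ell-p)\,w=1-s^\ell=tw\,(1+s+\dots+s^{\ell-1}).
\]
We may cancel $w$, because $D[t]$ is free over the domain $Z[t]$.
\end{proof}

In particular, the $\alpha_i$ are invertible in $D^\circ=D\otimes_ZZ^\circ$. Set $\beta_j=\alpha^{\bb_j}\in D^\circ$ for $1\le j\le n$. These elements have weight $0$.

\subsection{A Darboux system}

\begin{prop}\label{prop:darboux}
Let $R$ be a commutative $\Z^d$-graded $Z^\circ$-algebra. Suppose that, for each $i$, there is $c_i\in R$ of weight $\ell\deg(i)$ with $N_i(c_i)\in R^\times$. Then $A=D\otimes_ZR$ has a Darboux system $v_1,\beta_1,\dots,v_n,\beta_n$ over $R$, in which $v_j$ has weight $e_j$ for $j\le d$ and weight $0$ for $j>d$.
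\end{prop}

\begin{proof}
The element $u_i=x_i+c_i\partial_i^{\ell-1}$ has weight $\deg(i)$. By Lemma \ref{lem:power}, both $u_i^\ell$ and $\alpha_i^\ell$ lie in $R^\times$. As $\ell-1\equiv-1\pmod\ell$, the defining relations give
\[
\alpha_iu_j=\zeta^{\delta_{ij}}u_j\alpha_i,\qquad u_ju_i=q_{ij}u_iu_j\quad(i<j).
\]
Write $q_{ij}=\zeta^{k_{ij}}$ and put $\tilde u_j=u_j\prod_{i<j}\alpha_i^{-k_{ij}}$. The $\tilde u_j$ commute with each other, and they satisfy $\alpha_i\tilde u_j=\zeta^{\delta_{ij}}\tilde u_j\alpha_i$ and $\tilde u_j^\ell\in R^\times$. Now put $v_j=\tilde u^{\ba_j}$. The relations \eqref{eq:darboux} hold because $\bb_i\cdot\ba_j=\delta_{ij}$. The weight of $v_j$ is $M^\dagger\ba_j$, which is as claimed by \eqref{eq:basis}.

By \eqref{eq:darboux}, the $R$-span of the monomials $v^{\br}\beta^{\bs}$, for $\br,\bs\in[\ell]^n$, is a subalgebra containing all $v_j^{\pm1}$ and $\beta_j^{\pm1}$. Since the $\ba_j$ and the $\bb_j$ are bases of $\Z^n$, it contains all $\alpha_i^{\pm1}$ and $u_i^{\pm1}$. By \eqref{eq:u}, it then contains
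\[
\partial_i=u_i\inv(\alpha_i-1+c_iw_i)\qquad\text{and}\qquad x_i=u_i-c_i\partial_i^{\ell-1}.
\]
So these $\ell^{2n}$ monomials span $A$. As $A$ is free of rank $\ell^{2n}$ over $R$, they form a basis.
\end{proof}

\section{The Azumaya algebra on the Frobenius twist}

\subsection{The sheaf $\D$}

For $j\le d$ we have $\beta_j=\prod_i\alpha_i^{m_{ij}}$. These are the components of the quantum moment map of \cite{Ga}. Put
\[
D_\eta=D^\circ\Big/\sum_{j\le d}D^\circ(\beta_j-\eta_j).
\]
By Lemma \ref{lem:power}, the equations \eqref{eq:X} read $\beta_j^\ell=\eta_j^\ell$. So $D_\eta$ is a graded $\cO(X)$-module, and defines an equivariant coherent sheaf $\widetilde{D_\eta}$ on $X$. The quantization of \cite[Definition 4.5]{Ga} is
\[
\D=\D_q(\cK)=\pi_*\big(\widetilde{D_\eta}|_{\Xss}\big)^K.
\]
Thus, for $U$ affine and $\pi\inv(U)=\Spec R$,
\begin{equation}\label{eq:sections}
\Gamma(U,\D)=(A/I)^K=A^K/I^K,\qquad A=D\otimes_ZR,\qquad I=\sum_{j\le d}A(\beta_j-\eta_j).
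\end{equation}
For $j\le d$, conjugation by $\beta_j$ multiplies an element of weight $\br$ by $\zeta^{r_j}$, so $\beta_j$ is central in $A^K$. Hence $I^K$ is a two-sided ideal, and the product on $\Gamma(U,\D)$ is the one induced from $A^K$.

\subsection{The Azumaya property}\label{subsec:azumaya}

\begin{theorem}\label{thm:main}
Let $\lambda\in\Xss$ be a free point. Then $\pi(\lambda)$ has an affine open neighborhood $U$ such that $\Gamma(U,\D)$ has a Darboux system $(v_j,\beta_j)_{d<j\le n}$ over $\cO(U)$. In particular, if $\cK$ is smooth, then $\D$ is an Azumaya algebra of rank $\ell^{2(n-d)}$ over $\Ml$.
\end{theorem}

\begin{proof}
We first choose $U$. Start with any affine open neighborhood $U_0$ of $\pi(\lambda)$, and write $\pi\inv(U_0)=\Spec R_0$. The orbit of $\lambda$ is a closed copy of $\Kl$, so restriction is an equivariant surjection $R_0\to\cO(\Kl)$. Therefore, for each weight in $\ell\Z^d$, the elements of $R_0$ of that weight take all complex values at $\lambda$.

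The coefficient of $t$ in $N_i(t)$ is $\ell$, so this polynomial does not vanish identically at $\lambda$. Hence there is $c_i\in R_0$ of weight $\ell\deg(i)$ such that $N_i(c_i)$ is nonzero at $\lambda$. The product $f=\prod_iN_i(c_i)$ is homogeneous. Choose $g\in R_0$ of the opposite weight with $g(\lambda)\ne0$, and let $U\subseteq U_0$ be the locus where the invariant $fg$ does not vanish. Then $\pi\inv(U)=\Spec R$ with $R=R_0[(fg)\inv]$, and Proposition \ref{prop:darboux} applies to $R$.

We now compute \eqref{eq:sections} in the resulting Darboux system. Let $\Omega$ be the set of monomials in the $v_j$ and $\beta_j$ with $j>d$, with exponents in $[\ell]$. Then $A$ is a free right module over
\[
R[\beta_1,\dots,\beta_d]\simeq R[y_1,\dots,y_d]/(y_j^\ell-\eta_j^\ell),
\]
with basis
\[
v_1^{r_1}\cdots v_d^{r_d}\,\omega\qquad(\br\in[\ell]^d,\ \omega\in\Omega).
\]
Setting $\beta_j=\eta_j$ for $j\le d$, we see that the same elements form an $R$-basis of $A/I$. The displayed element has weight $\br$, while all weights of $R$ lie in $\ell\Z^d$. So only $\br=0$ contributes to the invariants, and
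\[
\Gamma(U,\D)=(A/I)^K=\bigoplus_{\omega\in\Omega}R^K\omega.
\]
For $j>d$, the $v_j$ and $\beta_j$ lie in $A^K$, so their relations \eqref{eq:darboux} persist in $A^K/I^K$, and their $\ell$-th powers are units of $R^K=\cO(U)$. They are the required Darboux system.

If $\cK$ is smooth, the sets $U$ cover $\Ml$, and Lemma \ref{lem:symbol} finishes the proof.
\end{proof}

\begin{rmk}
The theorem also gives the extension to the stable locus in \cite[Remark 4.13(2)]{Ga}. For $d=0$ it says that $D^\circ$ is Azumaya over $Z^\circ$. The first stage of the earlier proofs is thus a special case.
\end{rmk}

The term `smooth' is also used in \cite{Ga} for conditions on the untwisted moment fiber, given by \eqref{eq:X} with $\eta_j$ in place of $\eta_j^\ell$. The following example shows that the hypothesis must be placed on $X$.

\begin{example}\label{ex:hyp}
Let $K$ be the diagonal of $(\C^\times)^2$, with $\chi$ trivial and $\eta=\zeta^{-2}$. Since $\eta\neq1$, the untwisted fiber avoids the origin, so the action on it is free and the quotient is smooth. The weight zero part of $D/(Dx_1+Dx_2)$ is a line, on which each $\alpha_i$ acts by $\zeta\inv$. This line is a module over $\Gamma(\Ml,\D)=(D_\eta)^K$. But $\Ml$ is affine and irreducible, and $\D$ has generic rank $\ell^2$ by Theorem \ref{thm:main}. So $\D$ is not Azumaya.
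\end{example}

\subsection{The \'etale splitting}\label{subsec:split}

The elements $\beta_{d+1},\dots,\beta_n$ are global sections of $\D$. Their $\ell$-th powers lie in $\cO(X)^K$, and are the components of the residual moment map $\mu_H:\Ml\to(\C^\times)^{n-d}$. Let $\rho:Y\to\Ml$ be the pullback along $\mu_H$ of the $\ell$-th power map. This is the finite \'etale cover of \cite[Section 4.4]{Ga}. The splitting map below has the same form as those in \cite{BMR,St,Ga}.

\begin{cor}\label{cor:split}
If $\cK$ is smooth, then $\rho^*\D$ is the endomorphism algebra of a vector bundle on $Y$. Moreover, $\D$ splits on the fibers of $\mu_H$ and on the fibers of $\Ml\to\Spec\cO(X)^K$.
\end{cor}

\begin{proof}
Let $\mathcal S\subseteq\D$ be the $\cO$-subalgebra generated by $\beta_{d+1},\dots,\beta_n$. By Theorem \ref{thm:main}, we have $\mathcal S=\rho_*\cO_Y$, and $\D$ is a locally free right $\mathcal S$-module. The multiplication map $\D\otimes_{\cO}\mathcal S\to\mathcal{E}nd_{\mathcal S}(\D)$ is an isomorphism by Lemma \ref{lem:symbol}. On a fiber of either of the two maps, the $\beta_j^\ell$ are constant, so $\rho$ has a section there.
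\end{proof}

\subsection{Global sections and localization}\label{subsec:loc}

Let $\U_\eta=(D_\eta)^K$ be the central reduction of the hypertoric quantum group, with the Euler operators inverted. It is a finite module over $\cO(X)^K$. The next result gives the description of global sections proposed in \cite[Conjecture 4.7]{Ga}. As in \cite{Ga}, we compare with a commutative algebra, but we do so before imposing the moment map equations.

\begin{prop}\label{prop:sections}
For any $\cK$, we have $\Gamma(\Ml,\D)=\U_\eta$ and $H^i(\Ml,\D)=0$ for $i>0$.
\end{prop}

\begin{proof}
Choose monomials $f_1,\dots,f_k\in Z$, whose weights are positive multiples of $\chi$, and whose nonvanishing loci cover the semistable locus of $\Spec Z$. For a graded $Z$-module $Q$, let $\check C(Q)$ be the augmented \v Cech complex
\[
0\to Q^K\to\bigoplus_aQ[f_a\inv]^K\to\bigoplus_{a<b}Q[(f_af_b)\inv]^K\to\cdots.
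\]
The functor $\check C$ is exact, and we must show that $\check C(D_\eta)$ is acyclic.

The monomial basis identifies $D$, as a graded $Z$-module, with the commutative ring $\C[x_i,\partial_i]$. So $\check C(D)$ is the augmented \v Cech complex of the structure sheaf of $\C^{2n}/\!\!/_\chi K$. The morphism $\nu:\C^{2n}/\!\!/_\chi K\to\C^{2n}/\!\!/_0K$ is proper and toric, and is an isomorphism where $\prod_ix_i\partial_i\ne0$. A proper birational toric morphism of normal toric varieties satisfies $R\nu_*\cO=\cO$ \cite[Section 3.5]{Fu}. Hence $\check C(D)$ is acyclic, and so is its localization $\check C(D^\circ)$.

The leading term of $x^{\br}\partial^{\bs}\alpha^{\bk}$ is a nonzero multiple of $x^{\br+\bk}\partial^{\bs+\bk}$. Thus the $x^{\br}\partial^{\bs}$ with all $r_is_i=0$ form a basis of $D^\circ$ as a right module over the Laurent polynomial ring $\C[\alpha_i^{\pm1}]=\C[\beta_j^{\pm1}]$. Put $Q_j=D^\circ/\sum_{i\le j}D^\circ(\beta_i-\eta_i)$. For $1\le j\le d$, right multiplication by $\beta_j-\eta_j$ then gives an exact sequence of graded $Z$-modules
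\[
0\to Q_{j-1}\to Q_{j-1}\to Q_j\to0.
\]
By induction, $\check C(Q_d)=\check C(D_\eta)$ is acyclic.
\end{proof}

Write $\D\dmod$ and $\U_\eta\dmod$ for the categories of coherent and of finitely generated modules, and let $\Loc=\D\otimes_{\U_\eta}-$. We recover \cite[Theorem 4.21(2)]{Ga} by the Calabi--Yau argument of \cite{BMR,BeKa}.

\begin{theorem}\label{thm:loc}
Suppose that $\cK$ is smooth and $\Loc$ has finite homological dimension. Then $R\Gamma$ and the derived functor $\mathcal L$ of $\Loc$ are inverse equivalences between $\mathsf D^b(\D\dmod)$ and $\mathsf D^b(\U_\eta\dmod)$.
\end{theorem}

\begin{proof}
The variety $\Ml$ is a Hamiltonian reduction by a free action, so it is smooth and symplectic and its canonical bundle is trivial. It is projective over $\Spec\cO(X)^K$. For an Azumaya algebra on such a variety, Grothendieck duality identifies $\RHom(\mathcal F,\mathcal G)$ with the dual of $\RHom(\mathcal G,\mathcal F)$, up to a shift \cite[Section 2.1]{BeKa}. So one vanishes exactly when the other does.

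By Proposition \ref{prop:sections}, the unit $\mathrm{id}\to R\Gamma\circ\mathcal L$ is an isomorphism. Each $\mathcal F$ therefore lies in a triangle $\mathcal LR\Gamma\mathcal F\to\mathcal F\to\mathcal N$ with $R\Gamma\mathcal N=0$. By adjunction, $\RHom(\mathcal LV,\mathcal N)=0$ for all $V$. By duality, $\RHom(\mathcal N,\mathcal LV)=0$ as well, so the triangle splits. A simple $\D$-module supported at a point is indecomposable and has nonzero sections, so it lies in the image of $\mathcal L$. Hence $\mathcal N$ has no nonzero map to any shift of such a module. The top cohomology sheaf of a nonzero object has a quotient of this kind, so $\mathcal N=0$.
\end{proof}

\end{document}
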